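\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Gg}{\mathfrak g}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\deltabar}{\overline{\delta}}
\newcommand{\End}{\operatorname{End}}

\title{Hodge theory of SKT manifolds from Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cavalcanti's Hodge theorem for metric connections with closed skew-symmetric torsion. The decomposition of twisted cohomology under a reduction of holonomy follows from adding Cartan's formula to its adjoint. On SKT manifolds, the identity of Laplacians and the comparison with twisted Dolbeault cohomology then follow from a triangular change of basis. We use neither the intrinsic torsion of generalized Hermitian structures nor the formula for the Dirac operator with torsion.
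\end{abstract}

\tableofcontents

\section*{Introduction}

By a theorem of Chern \cite{Chern}, the harmonic forms of a compact Riemannian manifold split according to the representations of its holonomy group. A closed 3-form $H$ adds two metric connections $\nabla^\pm$ to the picture, with torsion $\mp H$, as well as a twisted differential $d^H=d+H\wedge$. The best known examples with reduced holonomy are the \emph{SKT manifolds}. These are Hermitian manifolds whose fundamental form satisfies $dd^c\omega=0$, equipped with $H=d^c\omega$.

The main theorem of Cavalcanti's paper \cite{Cav} extends Hodge theory to this setting, building on Gualtieri's work on generalized K\"ahler manifolds \cite{Gua}. It says that an almost Hermitian structure parallel for $\nabla^+$ or $\nabla^-$ gives a $\Z\times\Z_2$-grading of forms which is preserved by the Laplacian $\triangle^H$ of $d^H$, and that a pair of such structures gives a $\Z^2$-grading (Theorem \ref{thm:parallel} below). On an SKT manifold, $\triangle^H$ is moreover four times the Laplacian of a single graded component of $d^H$ (Theorem \ref{thm:skt}). Cavalcanti deduces that $d^H$ and $\del+i\delbar\omega\wedge$ have the same cohomology and that a spectral sequence degenerates (Corollary \ref{cor:dolbeault} and Theorem \ref{thm:spectral}). He also extends the decomposition to arbitrary holonomy groups (Theorem \ref{thm:holonomy}). We prove all of these statements. The applications to instantons and to deformations in \cite{Cav} are not treated here.

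We know of two earlier arguments. The first \cite[\S\S2--5]{Cav} splits $d^H$ into sixteen components, identifies twelve of them with parts of two Nijenhuis tensors, and determines which ones vanish for each geometry. The comparison with Dolbeault cohomology takes a further computation with Schouten brackets. The second \cite[\S6]{Cav}, \cite{CavHol} is shorter and gives the decomposition, but not the identity of Laplacians. It expands $d^H\pm d^{H*}$ in a frame and matches the result with a Dirac operator with torsion plus a cubic Clifford term. Formulas of that kind go back to Bismut \cite{Bis}; see also Ferreira \cite{Fer}.

Two observations replace these computations. First, the equation $\nabla^+X=0$ at a point says that $\Lie_Xg$ and $dX^\flat+\iota_XH$ vanish there. By Cartan's formula, the anticommutator of $d^H+d^{H*}$ with $\iota_X+X^\flat\wedge$ is built from exactly these two tensors. Since every metric connection has an orthonormal frame parallel at a given point, this is enough for the decomposition. Second, after conjugation by $e^{i\omega}$ the operator which defines the grading is triangular with respect to the holomorphic degree. On an SKT manifold one then sees directly that $d^H$ raises the grading by at most one, and what its top component is. As $d^H$ is real, it also lowers the grading by at most one.

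Several ingredients are borrowed. The relation between $\nabla^\pm$ and the vectors $X\pm X^\flat$ is Hitchin's \cite{Hit}, and our Lemma \ref{lem:cartan} may be viewed as a spinorial form of it. Proposition \ref{prop:commute} is implicit in the Dirac formula of \cite{CavHol}, so our contribution there is the proof. The map $\Psi$ of Lemma \ref{lem:psi} comes from \cite{Cav06}, and the idea of reading adjoints off a Clifford volume element comes from \cite{Gua,Cav}. The only analytic result we use is the Hodge theorem for elliptic operators.

Section \ref{sec:linear} contains the linear algebra and Section \ref{sec:cartan} the argument with Cartan's formula. Section \ref{sec:hodge} treats parallel Hermitian and SKT structures, and Section \ref{sec:beyond} general holonomy groups.

\section{Linear algebra}\label{sec:linear}

Let $(V,g)$ be a Euclidean space of dimension $m$, and give $S=\wedge^\bullet V^*_\C$ its usual Hermitian product. We extend $g$ complex bilinearly and write $X^\flat=g(X,\cdot)$. Braces denote anticommutators. For $X\in V_\C$ put
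\[
c_\pm(X)=\iota_X\pm X^\flat\wedge .
\]
Then
\begin{equation}\label{eq:clifford}
c_\pm(X)^*=\pm c_\pm(\overline X),\qquad
\{c_\pm(X),c_\pm(Y)\}=\pm2g(X,Y),\qquad
\{c_+(X),c_-(Y)\}=0 .
\end{equation}
Let $C_\pm\subset\End(S)$ be the Clifford algebra generated by the $c_\pm(X)$.

For an orthonormal basis $e_1,\dots,e_m$, put $\tau_\pm=c_\pm(e_1)\cdots c_\pm(e_m)$. This element depends only on the orientation of the basis. The operator $c_+(e_j)c_-(e_j)=2e_j^\flat\wedge\iota_{e_j}-1$ is $1$ on monomials containing $e_j^\flat$ and $-1$ on the others. Hence
\begin{equation}\label{eq:parity}
\tau_+\tau_-=(-1)^{\deg}\qquad\text{up to an overall sign.}
\end{equation}

Now let $m=2n$ and let $I$ be an orthogonal complex structure on $V$, with fundamental form $\omega=g(I\cdot,\cdot)$. Take an orthonormal basis $e_1,Ie_1,\dots,e_n,Ie_n$, so that the vectors $Z_j=(e_j-iIe_j)/\sqrt2$ form a unitary basis of $V^{1,0}$. Define
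\[
\nu_\pm=\frac12\sum_j c_\pm(Z_j)^*c_\pm(Z_j)=\sum_j\frac{1\mp i\,c_\pm(e_j)c_\pm(Ie_j)}2\ \in C_\pm .
\]
The first expression shows that $\nu_\pm$ depends only on $(g,I)$. The second is a sum of $n$ commuting orthogonal projections. So $\nu_\pm$ is even and self-adjoint, its eigenvalues lie in $\{0,\dots,n\}$, and
\begin{equation}\label{eq:nu}
\overline{\nu_\pm}=n-\nu_\pm,\qquad (-1)^{\nu_\pm}=(\pm i)^n\tau_\pm .
\end{equation}

We write $W_\pm^{n-2p}$ for the $p$-eigenspace of $\nu_\pm$, and $W_\pm^{k,l}$ for the forms of parity $l\in\Z_2$ in $W^k_\pm$. These are the spaces so named in \cite{Cav}. Indeed, $W^n_\pm$ is the common kernel of $c_\pm(V^{1,0})$, and $c_\pm(V^{0,1})$ raises $\nu_\pm$ by one. If $\nu_+$ and $\nu_-$ are formed from two complex structures $I_+$ and $I_-$, they commute by \eqref{eq:clifford}. Then $S$ is the direct sum of the spaces
\[
U^{p,q}=W_+^{p+q}\cap W_-^{p-q}.
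\]

\begin{lemma}\label{lem:psi}
Let $K=\frac12\sum_j\iota_{\overline Z_j}\iota_{Z_j}$ and $\Psi=e^{i\omega}e^K$, where $e^{i\omega}$ acts by exterior product. Then $\Psi$ maps $\wedge^{p,\bullet}V^*$ isomorphically onto $W_+^{n-2p}$.
\end{lemma}

\begin{proof}
Since $\iota_X\omega=(IX)^\flat$, we have $e^{-i\omega}c_+(X)e^{i\omega}=\iota_X+(X+iIX)^\flat\wedge$. Thus
\begin{equation}\label{eq:conj}
e^{-i\omega}c_+(Z_j)e^{i\omega}=\iota_{Z_j},\qquad
e^{-i\omega}c_+(\overline Z_j)e^{i\omega}=\iota_{\overline Z_j}+2\overline Z_j^{\,\flat}\wedge .
\end{equation}
It follows that $e^{-i\omega}\nu_+e^{i\omega}=P+K$, where $P=\sum_j\overline Z_j^{\,\flat}\wedge\iota_{Z_j}$ is multiplication by $p$ on $\wedge^{p,q}V^*$. As $K$ lowers $p$ by one, $[K,P]=K$, and so $P+K=e^KPe^{-K}$. Therefore $\nu_+\Psi=\Psi P$.
\end{proof}

\section{Skew torsion and Cartan's formula}\label{sec:cartan}

From now on $(M,g)$ is a Riemannian manifold without boundary and $H$ is a real closed 3-form. We apply Section \ref{sec:linear} to each tangent space. Stars denote formal adjoints, and we set
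\[
D_\pm=d^H\pm d^{H*},\qquad \triangle^H=d^Hd^{H*}+d^{H*}d^H=D_+^2=-D_-^2 .
\]

The metric connections with torsion $\mp H$ are given, in terms of the Levi--Civita connection $\nabla$, by $g(\nabla^\pm_YX,Z)=g(\nabla_YX,Z)\mp\frac12H(Y,X,Z)$. Separating the symmetric and skew parts in $Y$ and $Z$ gives
\begin{equation}\label{eq:koszul}
2g(\nabla^\pm_YX,Z)=(\Lie_Xg)(Y,Z)+(dX^\flat\pm\iota_XH)(Y,Z).
\end{equation}

\begin{lemma}\label{lem:cartan}
For a real vector field $X$, the operator $\{D_\pm,c_\pm(X)\}$ is a bundle endomorphism. It vanishes at every point where $\nabla^\pm X=0$.
\end{lemma}

\begin{proof}
Put $\theta=dX^\flat\pm\iota_XH$. By Cartan's formula,
\[
\{d^H,c_\pm(X)\}=\Lie_X\pm\theta\wedge .
\]
Since $c_\pm(X)^*=\pm c_\pm(X)$, adding this equation to its adjoint gives
\[
\{D_\pm,c_\pm(X)\}=(\Lie_X+\Lie_X^*)\pm\bigl(\theta\wedge+(\theta\wedge)^*\bigr).
\]
The operator $\Lie_X+\Lie_X^*$ is an endomorphism which depends pointwise and linearly on $\Lie_Xg$. To see this, take compactly supported forms $\varphi,\psi$ and expand
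\[
0=\int_M\Lie_X\bigl(\langle\varphi,\psi\rangle_g\,\mathrm{vol}_g\bigr)
\]
by the Leibniz rule. Besides the terms in $\Lie_X\varphi$ and $\Lie_X\psi$, the only term is the derivative of $\langle\varphi,\psi\rangle_g\,\mathrm{vol}_g$ with respect to $g$ in the direction $\Lie_Xg$.

By \eqref{eq:koszul}, both $\Lie_Xg$ and $\theta$ vanish wherever $\nabla^\pm X$ does.
\end{proof}

We give the bundle $C_\pm$ the connection induced by $\nabla^\pm$, and call a section \emph{parallel} if it is parallel for this connection.

\begin{proposition}\label{prop:commute}
The operator $D_\pm$ commutes with even parallel sections of $C_\pm$ and anticommutes with odd ones. Hence $\triangle^H$ commutes with every parallel section of $C_+$ or $C_-$.
\end{proposition}

\begin{proof}
Fix $x\in M$. Transport an orthonormal basis of $T_xM$ by $\nabla^\pm$ along the rays of a chart centred at $x$. This gives an orthonormal frame with $\nabla^\pm e_j=0$ at $x$, in which a parallel section $a$ is a polynomial in the $c_\pm(e_j)$ with constant coefficients. By the Leibniz rule and Lemma \ref{lem:cartan}, the graded commutator of $D_\pm$ with $a$ is a sum of products of endomorphisms, each containing a factor $\{D_\pm,c_\pm(e_j)\}$. So it vanishes at $x$, which was arbitrary.

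The last claim follows because $\triangle^H=\pm D_\pm^2$ and the even and odd parts of a parallel section are parallel.
\end{proof}

\begin{corollary}\label{cor:tau}
If $M$ is oriented and of even dimension, then $D_+$ commutes with $\tau_+$ and $D_-$ anticommutes with $\tau_+$.
\end{corollary}

\begin{proof}
The sections $\tau_\pm$ are even and parallel, so $D_\pm$ commutes with $\tau_\pm$. Being odd, $D_-$ anticommutes with $\tau_+\tau_-$ by \eqref{eq:parity}, and hence with $\tau_+$.
\end{proof}

\section{Hodge theory}\label{sec:hodge}

We use the Hodge theorem in the following form \cite[Chapter IV]{Wells}. Let $\delta$ be a differential operator on a Hermitian bundle over a compact manifold, and suppose that $\delta^2=0$ and that $\triangle_\delta=\delta\delta^*+\delta^*\delta$ is elliptic. Then the elements of $\ker\triangle_\delta$ are $\delta$-closed, and each class in $H_\delta=\ker\delta/\operatorname{im}\delta$ has exactly one representative among them. This applies to $d^H$, because $\triangle^H$ has the same principal symbol as the ordinary Laplacian.

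We write $\W^k_\pm$, $\W^{k,l}_\pm$ and $\mathcal U^{p,q}$ for the spaces of sections of the corresponding bundles.

\subsection{Parallel Hermitian structures}

\begin{theorem}\label{thm:parallel}
Let $I_+$ and $I_-$ denote orthogonal almost complex structures on $(M,g)$, not necessarily integrable.
\begin{enumerate}
\item If $\nabla^+I_+=0$, then $\triangle^H$ preserves each $\W_+^{k,l}$. If $\nabla^-I_-=0$, then it preserves each $\W_-^{k,l}$.
\item If both conditions hold, then $\triangle^H$ preserves each $\mathcal U^{p,q}$.
\end{enumerate}
For compact $M$, the $d^H$-cohomology is therefore $\Z\times\Z_2$-graded in the first case and $\Z^2$-graded in the second.
\end{theorem}

\begin{proof}
If $I_\pm$ is parallel for $\nabla^\pm$, then so is $\nu_\pm$, which therefore commutes with $\triangle^H$ by Proposition \ref{prop:commute}. Also, $\triangle^H$ preserves parity. So the components of a harmonic form are harmonic, and the Hodge theorem gives the gradings.
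\end{proof}

\subsection{SKT structures}

Let $(M,g,I)$ be an SKT manifold. Thus $I$ is integrable and $H=d^c\omega=i(\delbar-\del)\omega$ is closed. The operator
\[
A=\del+2i\delbar\omega\wedge
\]
raises the holomorphic degree by exactly one. Since $H+i\,d\omega=2i\delbar\omega$, we have
\begin{equation}\label{eq:gauge}
e^{-i\omega}d^He^{i\omega}=A+\delbar .
\end{equation}

Let $\delta$ be the component of $d^H$ which maps each $\W_+^k$ to $\W_+^{k+2}$, and let $\deltabar$ be its complex conjugate. In \cite{Cav} these are called $\delta_+^N$ and $\overline{\delta_+^N}$.

\begin{theorem}\label{thm:skt}
On an SKT manifold $d^H=\delta+d_0+\deltabar$, where $d_0$ preserves each $\W_+^k$. Moreover $\delta^2=0$, $\delta^*=-\deltabar$, $\deltabar=\Psi A\Psi^{-1}$, and
\[
\triangle_\delta=\triangle_{\deltabar}=\tfrac14\triangle^H .
\]
In particular, $\triangle^H$ preserves each $\W_+^{k,l}$.
\end{theorem}

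\begin{proof}
Write $d^H=\sum_jd_j$, where $d_j$ raises the eigenvalue of $\nu_+$ by $j$, so that $\delta=d_{-1}$. As $K$ lowers the holomorphic degree $p$, equation \eqref{eq:gauge} gives
\[
\Psi^{-1}d^H\Psi=e^{-K}(A+\delbar)e^K=A+(\text{terms which do not raise }p).
\]
By Lemma \ref{lem:psi}, this says that $d_j=0$ for $j>1$ and that $d_1=\Psi A\Psi^{-1}$. Since $d^H$ is real and $\overline{\nu_+}=n-\nu_+$, we have $d_{-j}=\overline{d_j}$. Hence $d^H=\delta+d_0+\deltabar$ with $\deltabar=d_1$. The extreme components of $(d^H)^2=0$ give $\delta^2=\deltabar{}^2=0$.

By \eqref{eq:nu} and Corollary \ref{cor:tau}, the equation $2d^H=D_++D_-$ splits $2d^H$ into a part which commutes with $(-1)^{\nu_+}$ and a part which anticommutes with it. The second part is the sum of the components $2d_j$ with $j$ odd, so
\[
D_-=2(\delta+\deltabar).
\]
Now $D_-$ is skew-adjoint and the eigenspaces of $\nu_+$ are orthogonal, so comparing components gives $\delta^*=-\deltabar$. Finally,
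\[
\triangle^H=-D_-^2=-4(\delta\deltabar+\deltabar\delta)=4\triangle_\delta=4\triangle_{\deltabar}. \qedhere
\]
\end{proof}

\begin{remark}
The definitions in \cite{Cav} are phrased on $TM\oplus T^*M$, but they are no more general than ours. A generalized metric is put in the form used here by conjugating with $e^b$ for a real 2-form $b$. A \emph{positive SKT structure} is then defined by asking that the sections $Z+Z^\flat$, for $Z$ of type $(1,0)$, be closed under the derived bracket of $d^H$. By \eqref{eq:conj}, the bracket of two of them acts on forms as
\[
\bigl[\{c_+(Z),d^H\},c_+(Z')\bigr]=e^{i\omega}\bigl(\iota_{[Z,Z']}-\iota_{Z'}\iota_Z(H+i\,d\omega)\wedge\bigr)e^{-i\omega}.
\]
So the condition says that $I$ is integrable and that $H+i\,d\omega$ has no part of type $(3,0)$ or $(2,1)$. As $H$ is real, the latter means $H=d^c\omega$.

\emph{Negative} SKT structures, for which $H=-d^c\omega$, need no separate argument. Conjugation by the unitary operator $i^{\deg}$ takes $d^H$ to $i\,d^{-H}$ and $\nu_+$ to $\nu_-$.
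\end{remark}

\subsection{Twisted Dolbeault cohomology}

Here $M$ is a compact SKT manifold and $\del'=\del+i\delbar\omega\wedge$. We grade the cohomology of $\del'$ by holomorphic degree, and those of $\deltabar$ and $d^H$ by the index $k$ of $\W_+^k$.

\begin{corollary}\label{cor:dolbeault}
There are isomorphisms $H^p_{\del'}(M)\cong H^{n-2p}_{\deltabar}(M)\cong H^{n-2p}_{d^H}(M)$, which respect parity.
\end{corollary}

\begin{proof}
Let $2^{q/2}$ be the operator which multiplies $(p,q)$-forms by $2^{q/2}$. It conjugates $\del'$ to $A$, and $\Psi$ conjugates $A$ to $\deltabar$. This gives the first isomorphism. By Theorem \ref{thm:skt}, $\triangle_{\deltabar}$ is elliptic and has the same kernel as $\triangle^H$, so the Hodge theorem gives the second.
\end{proof}

Following \cite{Cav}, we make the splitting $d^H=\del'+(\delbar-i\del\omega\wedge)$ homogeneous. Take the antiholomorphic degree modulo two, adjoin an invertible variable $\beta$ of bidegree $(-2,0)$, and put $\del''=\delbar-i\beta\,\del\omega\wedge$. The operators $\del'$ and $\del''$ have bidegrees $(1,0)$ and $(0,1)$. They anticommute and square to zero, so they define a spectral sequence with $E_1=H_{\del'}(M)[\beta,\beta^{-1}]$.

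\begin{theorem}\label{thm:spectral}
This spectral sequence degenerates at $E_1$.
\end{theorem}

\begin{proof}
The differential on $E_j$ sends $[\varphi_0]$ to $[\del''\varphi_{j-1}]$, where $\del'\varphi_0=0$ and $\del'\varphi_k+\del''\varphi_{k-1}=0$ for $0<k<j$. It is therefore enough to show that each class in $H^p_{\del'}(M)$ is represented by the constant term of a formal series $\varphi(t)=\sum\varphi_kt^k$ with $(\del'+t\del'')\varphi(t)=0$.

By the proof of Corollary \ref{cor:dolbeault}, the class has a representative $2^{-q/2}u$, where $u\in\Omega^{p,\bullet}(M)$ and $\Psi u$ is harmonic. Then $(A+\delbar)e^Ku=0$ by \eqref{eq:gauge}. Separating holomorphic degrees shows that $(A+s\delbar)e^{sK}u=0$ for an indeterminate $s$. Take the power series $r=\sqrt{(1+\beta t^2)/2}$ and $s=t/r$. Then
\[
r^q(A+s\delbar)r^{-q}=\del+t\delbar+i(1+\beta t^2)\delbar\omega\wedge\;=\;e^{-it\beta\omega}(\del'+t\del'')e^{it\beta\omega}.
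\]
So $\varphi(t)=e^{it\beta\omega}r^qe^{sK}u$ is a series of the required kind.
\end{proof}

\section{General holonomy groups}\label{sec:beyond}

Let $M$ be connected, of any dimension $m$, and let $\nabla^\pm$ have holonomy in Lie groups $G_\pm\subset O(m)$ with Lie algebras $\Gg_\pm$. Exterior and interior products generate $\End(S)$, which has dimension $4^m$. Multiplication therefore gives a linear isomorphism
\[
C_+\otimes C_-\cong\End(S).
\]
The group $G_+\times G_-$ acts on the two factors separately. It preserves \eqref{eq:clifford}, so it acts on $\End(S)$ by algebra automorphisms. The derived action is the commutator with the spin action of $\Gg_+\oplus\Gg_-$ on $S$, in which $\Gg_\pm$ acts by quadratic elements of $C_\pm$. In the same way, $\nabla^+$ and $\nabla^-$ together define a connection on $\End(\wedge^\bullet T^*_\C M)$ which is compatible with composition.

A \emph{decomposition of forms into representations of $\Gg_+\oplus\Gg_-$} is a splitting $\wedge^\bullet T^*_\C M=\bigoplus W_\alpha$ whose projections are parallel for this connection and commute with $\Gg_+\oplus\Gg_-$. When $G_\pm$ are connected, every decomposition of one fibre into irreducible representations extends to such a splitting, because its projections are invariant under $G_+\times G_-$.

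\begin{theorem}\label{thm:holonomy}
For every decomposition of forms into representations of $\Gg_+\oplus\Gg_-$, the Laplacian $\triangle^H$ preserves each $\Gamma(W_\alpha)$. If $M$ is compact, then
\[
H_{d^H}(M)\cong\bigoplus_\alpha\bigl(\ker\triangle^H\cap\Gamma(W_\alpha)\bigr).
\]
\end{theorem}

\begin{proof}
Let $\pi$ be one of the projections. We may check that it commutes with $\triangle^H$ on a ball, where the holonomy of $\nabla^\pm$ lies in the identity component $G^0_\pm$. At the centre of the ball, $\pi$ belongs to
\[
(C_+\otimes C_-)^{G_+^0\times G_-^0}=C_+^{G_+^0}\otimes C_-^{G_-^0}.
\]
Invariant elements extend to parallel sections, and $\pi$ is itself parallel. So on the ball $\pi=\sum a_jb_j$, where $a_j$ and $b_j$ are parallel sections of $C_+$ and $C_-$. These commute with $\triangle^H$ by Proposition \ref{prop:commute}. The last claim follows from the Hodge theorem.
\end{proof}

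\end{document}
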